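# A Classification of the $t$-Error-Correcting Cyclic Codes with $t$ Fixed Zeros

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $D$ be a set of $t\ge 3$ nonzero integers, and let $\mathcal C_D$ be the binary cyclic code of length $2^m-1$ with zeros $\alpha^d$, $d\in D$. We determine exactly when $\mathcal C_D$ corrects $t$ errors, provided that $m$ exceeds a bound logarithmic in the exponents. For $t=3$ there are, up to equivalence, three families due to Kasami and one sporadic code, the code $\mathcal C_{1,3,13}$ of Zeng, Shan and Hu. The sporadic code corrects three errors if and only if $m$ is odd. In this range, minimum distance at least $7$ already forces the weight distribution of the BCH code. For $t\ge4$, only the BCH code occurs.

## 1 Introduction

Let $\alpha$ be a primitive element of $\mathbb F_{2^m}$. For a set $D$ of $t$ nonzero integers, let $\mathcal C_D$ be the binary cyclic code of length $2^m-1$ with zeros $\alpha^d$ ($d\in D$). The set $\{1,3,\dots,2t-1\}$ gives the BCH code, whose minimum distance is at least $2t+1$.

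For $t=3$, other sets do equally well. Table 1 collects the known ones that do not depend on $m$. Its last row is the main theorem of Zeng, Shan and Hu [17]: for odd $m\geq5$, the codes $\mathcal C_{1,3,13}$ and $\mathcal C_{1,3,5}$ have the same weight distribution.

**Table 1:** Triples giving triple-error-correcting codes ($Q=2^r$, $r\ge1$)

| Row | $D$ | Condition on $m$ | Reference |
|---|---|---|---|
| 1 | $\{1,\ Q+1,\ Q^2+1\}$ | $\gcd(r,m)=1$ | [11], [2] |
| 2 | $\{1,\ Q+1,\ Q^3+1\}$ | $\gcd(r,m)=1$, $m$ odd | [11] |
| 3 | $\{1,\ \frac{Q^3+1}{Q+1},\ \frac{Q^5+1}{Q+1}\}$ | $\gcd(r,m)=1$, $m$ odd | [11] |
| 4 | $\{1,\ 3,\ 13\}$ | $m$ odd | [17] |

Row 3 is Kasami's triple $\{Q+1,Q^3+1,Q^5+1\}$ divided by $Q+1$. A further triple, which grows with $m$, was found in [4]. Bracken and Helleseth [2] posed the problem of finding more. Herbert and Sarkar [8] examined the triples $\{1,2^i+1,2^j+1\}$ for $m<20$, and left open the case $\{1,2^\ell+1,2^{p\ell}+1\}$ with $p>3$.

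For two zeros there is a classification. Hernando and McGuire [9], completing the program of Janwa, McGuire and Wilson [10], proved that $\mathcal C_{1,d}$ with $d\geq3$ odd has minimum distance $5$ for infinitely many $m$ only when $d$ is a Gold or Kasami–Welch exponent.

This paper gives the corresponding classification for every $t\ge3$. It is effective, does not assume $1\in D$, and allows negative exponents. It shows that Table 1 is complete in both its triples and its conditions on $m$, and that there is no analogous table for $t\ge4$. The theorem of [17] thus becomes the one sporadic case of an "if and only if" statement. The question of [8] has a negative answer whenever $m\ge5(p+1)\ell+5$.

As in [10], we obtain words of small weight from an absolutely irreducible component of a variety. We find this component by counting components with a monodromy group. The link between components and moments of monodromy groups is developed by Katz and Tiep in [13], and its relevance to APN functions is noted in [7]. Our main outside tool is their determination of the groups for positive exponents [12], which depends on the classification of finite simple groups.

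Section 2 states the tools and the results. Section 3 treats the codes in Table 1. Section 4 excludes all other sets of positive exponents, and Section 5 excludes exponents of both signs. Section 6 describes what remains open.

## 2 Preliminaries and the Results

Write $q=2^m$, $K=\overline{\mathbb F}_2$ and $\chi(x)=(-1)^{{\rm Tr}^m_1(x)}$. We identify a word of $\mathcal C_D$ with a subset of $\mathbb F_q^*$ whose $d$-th power sum vanishes for each $d\in D$.

Replacing an exponent by its odd part does not change the code, and replacing $D$ by $-D$ gives an equivalent code. If an odd integer $e$ divides all exponents, then either $\gcd(e,q-1)=1$ and $\mathcal C_D$ is equivalent to $\mathcal C_{D/e}$, or $\mathcal C_D$ has a word of weight $2$. This leads to the following normalization.

**Definition 1:** A set $D$ is *reduced* if it consists of $t\ge3$ odd integers with greatest common divisor $1$, at least one of them positive. We put $\Delta=\prod_{d\in D}|d|$.

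Let $D$ be any set of $t\ge 3$ odd integers with $A=\max D>0$. Call $D$ *positive* if all its elements are positive, and *mixed* otherwise. In the mixed case put $B=-\min D$. Let $\Omega$ be the affine line for positive $D$, and the affine line without $0$ for mixed $D$. Define
$$X_D=\Big\{x\in\Omega^{2t}\ :\ \sum_{j=1}^{2t}x_j^d=0\ \text{ for all } d\in D\Big\}.$$

Components are always taken over $K$. Each of the $(2t-1)!!$ pairings of the coordinates gives a $t$-dimensional subvariety of $X_D$, on which paired coordinates are equal. We call these subvarieties and their points *trivial*. A nontrivial point of $X_D(\mathbb F_q)$ gives a nonzero word of weight at most $2t$, namely the set of nonzero values occurring an odd number of times.

For $a=(a_d)_{d\in D}$ put
$$f_a(x)=\sum_{d\in D}a_dx^d,\qquad S(a)=\sum_{x\in\Omega(\mathbb F_q)}\chi(f_a(x)).$$
Let $U\subset\mathbb A^t$ be defined by $a_A\ne0$ in the positive case, and by $a_Aa_{-B}\neq0$ in the mixed case. The first cohomology groups of the smooth projective curves $y^2+y=f_a(x)$ form a lisse $\overline{\mathbb Q}_\ell$-sheaf $\mathcal F_D$ on $U$. It has rank $A-1$ or $A+B$ respectively, is pure of weight $1$, and has trace function $-S(a)$.

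Let $V$ be a stalk of $\mathcal F_D$ and let $G_D\subseteq{\rm Sp}(V)$ be its geometric monodromy group, which is reductive [5]. For $G\subseteq{\rm GL}(V)$, let $M_k(G)$ be the dimension of the space of $G$-invariants in $V^{\otimes k}$. The next lemma is an instance of the method of [13].

**Lemma 1:** The variety $X_D$ has pure dimension $t$ and exactly $1+M_{2t}(G_D)$ components. The Jacobian matrix of its equations has rank $t$ at the generic point of each component.

**Proof:** By orthogonality, $|X_D(\mathbb F_q)|=q^{-t}\sum_aS(a)^{2t}$. The term $a=0$ contributes $q^t+O(q^{t-1})$. By Weil's bound, the other $a\notin U$ contribute $O(q^{t-1})$.

For the sum over $U$ we use the trace formula and Deligne's bounds [5]. The top compactly supported cohomology of $\mathcal F_D^{\otimes 2t}$ has dimension $M=M_{2t}(G_D)$ and is pure of weight $4t$. The other groups have smaller weights. Hence
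$$|X_D(\mathbb F_q)|=q^t\,(1+\zeta_1^m+\dots+\zeta_M^m)+O(q^{t-1/2}),\qquad|\zeta_i|=1.$$
By simultaneous approximation, $\limsup_m q^{-t}|X_D(\mathbb F_q)|=1+M$. Every component has dimension at least $t$, so the Lang–Weil theorem gives the first assertion.

If the Jacobian $(x_j^{d-1})$ has rank less than $t$, then all $x_j$ are roots of one nonzero Laurent polynomial $\sum_{d\in D}\lambda_dX^{d-1}$. Up to scalars these polynomials depend on $t-1$ parameters. Such points therefore form a set of dimension at most $t-1$. $\blacksquare$

**Definition 2:** A component of $X_D$ is *good* if it is nontrivial and defined over $\mathbb F_2$.

**Lemma 2:** There is a constant $c_t\geq1$, depending only on $t$, with the following property. If $D\neq\{1,3,5\}$, $X_D$ has a good component and $q\ge c_t\Delta^5$, then $\mathcal C_D$ has a nonzero word of weight at most $2t$. For positive $D$ one may take $c_t=1$.

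**Proof:** Let $Z$ be the closure of the component in $\mathbb A^{2t}$. By Bézout's inequality its degree $\delta$ is at most $\Delta$ for positive $D$. For mixed $D$ it is at most $(2t)^t\Delta$, as one sees by clearing denominators. By [3, Theorem 7.1], if $q>2(t+1)\delta^2$ then
$$|Z(\mathbb F_q)|\ge q^t-\delta^2q^{t-1/2}-5\delta^{13/3}q^{t-1}.$$

The points of $Z$ that are trivial or lie outside $\Omega^{2t}$ are covered by at most $(2t-1)!!+2t$ hyperplanes not containing $Z$. Each of these contains at most $\delta q^{t-1}$ points of $Z(\mathbb F_q)$. A nontrivial point therefore exists if, in addition,
$$q>\delta^2\sqrt q+5\delta^{13/3}+\big((2t-1)!!+2t\big)\delta .$$
Both conditions hold for a suitable $c_t$.

For positive $D$ we have $\Delta\ge21$ and $\Delta\ge(2t-1)!!$. If $q\ge\Delta^5$, the first condition holds, and the three terms on the right are at most $0.22q$, $0.66q$ and $0.01q$. $\blacksquare$

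Let $Q$ be a power of $2$ with $Q\geq2$, and let $I$ be a set of nonnegative integers. Define $D(Q,I)$ to consist of the numbers $Q^i+1$ with $0<i\in I$, together with $1$ if $0\in I$. Call $I$ *unitary* if all its nonzero elements are odd, and *orthogonal* otherwise. For positive $D$, let $G'_D\subseteq G_D$ be the geometric monodromy group of the subfamily $a_A=1$.

**Lemma 3:** (Katz–Tiep [12, Theorems 11.2.3 and 11.2.4], for characteristic $2$ and the trivial multiplicative character) Let $D$ be reduced and positive. Then $G'_D={\rm Sp}_{A-1}$, except in the following cases. In (a) and (b), $I$ has $t$ elements, greatest common divisor $1$ and largest element $n$.

- (a) $D=D(Q,I)$, where $I$ is orthogonal or $0\in I$. Here $G'_D$ has a normal extraspecial subgroup $E$ of order $2Q^{2n}$ which is irreducible on $V$. The quotient $G'_D/E$ is $\Omega^-_{2n}(Q)$ for orthogonal $I$ and ${\rm SU}_n(Q)$ for unitary $I$, with $E/Z(E)$ as its natural module.
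- (b) $D=D(Q,I)/(Q+1)$, where $I$ is unitary and $0\notin I$. Here $G'_D$ is the image of ${\rm SU}_n(Q)$ in a Weil representation.
- (c) $D=\{1,3,13\}$. Here $G'_D=2\cdot G_2(4)$.

Rows 1, 2 and 3 of Table 1 correspond to $I=\{0,1,2\}$, $\{0,1,3\}$ and $\{1,3,5\}$. The following three propositions are proved in Sections 3, 4 and 5.

**Proposition 1:** Let $D$ be a triple in Table 1 and let $m\ge5$. If $m$ satisfies the condition in the table, then $\mathcal C_D$ has the weight distribution of $\mathcal C_{1,3,5}$. Otherwise its minimum distance is at most $6$.

**Proposition 2:** Let $D$ be reduced and positive. If $D\ne\{1,3,\dots,2t-1\}$ and $D$ is not in Table 1, then $X_D$ has a good component.

**Proposition 3:** Let $D$ be reduced and mixed. If $D$ does not consist of consecutive odd integers, then $X_D$ has a good component. If it does, then $\mathcal C_D$ has a nonzero word of weight at most $2t-1$ for all large $m$.

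For each $t$ there are only finitely many mixed sets of consecutive odd integers, and we enlarge $c_t$ to cover them. Propositions 1–3, Lemma 2 and the BCH bound then give the main result.

**Theorem 1:** Let $D$ be a reduced set of $t\ge3$ exponents. Assume that $2^m\ge\Delta^5$ if $D$ is positive, and that $2^m\ge c_t\Delta^5$ if $D$ is mixed.

(i) For $t=3$, the following are equivalent:

- $\mathcal C_D$ has minimum distance at least $7$;
- $\mathcal C_D$ has the same weight distribution as $\mathcal C_{1,3,5}$;
- $D$ appears in Table 1 and $m$ satisfies the condition given there.

(ii) For $t\ge4$, the code $\mathcal C_D$ has minimum distance at least $2t+1$ if and only if $D=\{1,3,\dots,2t-1\}$.

In particular, a reduced set gives a $t$-error-correcting code for infinitely many $m$ if and only if it is the BCH set or appears in Table 1.

The concluding section of [17] suggests replacing the monomials by polynomials. Proposition 2 restricts this possibility too, through the argument at infinity of Aubry, McGuire and Rodier [1].

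**Corollary 1:** Let $f_1,\dots,f_t\in\mathbb F_{2^e}[x]$ have no constant terms, and suppose that their degrees form a reduced set $D$ of size $t$. Suppose that the binary code with parity-check columns $(f_1(x),\dots,f_t(x))^T$, $x\in\mathbb F_{2^m}^*$, corrects $t$ errors for infinitely many multiples $m$ of $e$. Then $D$ is the BCH set or appears in Table 1.

**Proof:** Suppose not, and let $Z$ be a good component of $X_D$. Homogenize the equations $\sum_{j=1}^{2t}f_i(x_j)=0$ to obtain $Y\subset\mathbb P^{2t}$. Its section at infinity is the projectivization of $X_D$.

By Lemma 1, $Y$ is smooth of dimension $t$ at the generic point of $\mathbb P(Z)$. So exactly one component of $Y$ contains $\mathbb P(Z)$. This component is defined over $\mathbb F_{2^e}$, is nontrivial, and does not lie at infinity. By the Lang–Weil theorem it has nontrivial affine $\mathbb F_{2^m}$-points for all large multiples $m$ of $e$, a contradiction. $\blacksquare$

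## 3 Minimum Distance of the Codes in Table 1

**Proof of Proposition 1:** For odd $m$ satisfying the condition, the assertion is due to Kasami [11] in rows 1–3 and to Zeng, Shan and Hu [17] in row 4. Four cases remain. For even $m$, let $\omega\in\mathbb F_4\setminus\mathbb F_2$.

(1) *Rows 1–3 with $e=\gcd(r,m)>1$.* On $\mathbb F_{2^e}$, each map $x\mapsto x^d$ with $d\in D$ is $x\mapsto x$ or $x\mapsto x^2$. Thus $\{1,x,1+x\}$ is a word for any $x\in\mathbb F_{2^e}\setminus\mathbb F_2$.

(2) *Rows 2 and 3 with $m$ even and $r$ odd.* (Row 2 is also treated in [2].) Choose $u,v\in\mathbb F_q$ linearly independent over $\mathbb F_4$. The five nonzero elements
$$\omega u,\quad \omega^2v,\quad \omega(u+v),\quad u+\omega v,\quad u+\omega^2v$$
have sum $0$. For odd $i$ we have $c^{Q^i}=c^2$ on $\mathbb F_4$, so their $(Q^i+1)$-th power sum is
$$u^{Q^i+1}+v^{Q^i+1}+\sum_{c\in\mathbb F_4^*}(u+cv)^{Q^i+1}=0.$$
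These elements form a word for row 2. Their $(Q+1)$-th powers, after equal pairs are cancelled, form a word of odd weight at most $5$ for row 3.

(3) *Row 4 with $m$ even.* For six elements $x_1,\dots,x_6$, write $p_k$ for the power sums and $e_k$ for the elementary symmetric functions. If $p_1=p_3=0$, then $e_1=e_3=0$, and Newton's identities read
$$\sum_{k\ge1}p_kz^k=\frac{e_5z^5}{1+e_2z^2+e_4z^4+e_5z^5+e_6z^6}.$$
The coefficient of $z^{13}$ gives
$$p_{13}=e_5\,(e_4^2+e_2^2e_4+e_2^4).\tag{1}$$

The BCH code $\mathcal C_{1,3}$ has a word of weight $5$ [14]. Adjoining $0$, we obtain six distinct elements with $e_1=e_3=0$. Adding $\tau$ to each of them preserves these two equations and replaces $(e_2,e_4)$ by $(e_2+\tau^2,e_4+\tau^4)$.

Choose $\tau\in\mathbb F_q$ with $(1+\omega)\tau^4=e_4+\omega e_2^2$. The translated elements satisfy $e_4=\omega e_2^2$, so $p_{13}=0$ by (1). The nonzero ones form a word of weight $5$ or $6$.

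(4) *Row 1 with $m$ even and $\gcd(r,m)=1$.* The minimum distance is at least $7$ by [2, Theorem 1]. For $(b,c)\ne(0,0)$, the radical of ${\rm Tr}^m_1(bx^{Q+1}+cx^{Q^2+1})$ is the kernel of
$$c^{Q^2}x^{Q^4}+b^{Q^2}x^{Q^3}+b^Qx^Q+cx.$$
Its dimension $w$ is even and at most $4$ [2, Lemma 1]. Let $n_w$ be the number of pairs $(b,c)$ with a given $w$.

As the coefficient of $x$ varies, $S$ takes the values $\pm2^{(m+w)/2}$ with multiplicities $2^{m-w-1}\pm2^{(m-w)/2-1}$, and is otherwise $0$. So such a pair contributes $q^32^w$ to $\sum S^4$ and $q^44^w$ to $\sum S^6$.

The two totals are $q^3$ times the numbers of solutions of the power sum equations in four and in six variables. All these solutions are trivial, so the totals do not depend on $r$. Together with $n_0+n_2+n_4=q^2-1$, they determine $n_0,n_2,n_4$. Hence the dual code has the same weight distribution as for $r=1$, and the MacWilliams identities finish the proof. $\blacksquare$

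**Remark 1:** Identity (1) also shortens the proof in [17] that the minimum distance is at least $7$ for odd $m$. A word of weight $5$ or $6$ would give six distinct elements, so $e_5\neq0$. Since $\omega\notin\mathbb F_q$, identity (1) forces $e_2=e_4=0$. Then $X^6+e_5X+e_6$ has six roots in $\mathbb F_q$. This contradicts Segre's theorem that $x^6$ defines a hyperoval for odd $m$ [15].

## 4 Components of $X_D$ for Positive Exponents

The Galois group of $K/\mathbb F_2$ permutes the components of $X_D$. So a component is defined over $\mathbb F_2$ if it is the only one outside a Galois-stable collection.

**Lemma 4:** If $G_D={\rm Sp}(V)$ and $\dim V\ge2t$, then $X_D$ has a good component.

**Proof:** The invariants of ${\rm Sp}(V)$ in $V^{\otimes 2t}$ are spanned by the $(2t-1)!!$ pairing tensors, and these are independent when $\dim V\ge2t$ [16, Chapter VI]. By Lemma 1 there is exactly one nontrivial component. $\blacksquare$

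The finite groups in Lemma 3 require a different count. Let $I$ be a three-element set with greatest common divisor $1$, and assign to it the data of Table 2.

**Table 2:** The three types of $I$

| Type of $I$ | $I_0$ | $H$ | $k$ | $\lambda$ |
|---|---|---|---|---|
| orthogonal | $\{0,1,2\}$ | $\Omega^-_{2n}(Q)$ | 2 | $(Q+1)(Q^2+1)$ |
| unitary, $0\in I$ | $\{0,1,3\}$ | ${\rm SU}_n(Q)$ | 2 | $(Q+1)(Q^3+1)$ |
| unitary, $0\notin I$ | $\{1,3,5\}$ | ${\rm SU}_n(Q)$ | 3 | $(Q+1)(Q^3+1)(Q^5+1)$ |

In each case $\lambda$ is the product of the elements of $D(Q,I_0)$. If $I\ne I_0$, then $n=\max I$ is at least $3$, $5$ or $7$ respectively, and the product of the elements of $D(Q,I)$ exceeds $\lambda$.

**Lemma 5:** If $I\ne I_0$, then $H$ has at most $\lambda$ orbits on $k$-tuples of vectors in its natural module.

**Proof:** By Witt's theorem, the orbit of a tuple under the full isometry group is determined by its space of linear relations and by the form induced on its span. Counting these data by the dimension $j$ of the span, and using the $q$-binomial theorem, gives at most
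$$\sum_j\begin{bmatrix}k\\ j\end{bmatrix}_QQ^{j(j+1)/2}=\prod_{i=1}^k(1+Q^i)\qquad\text{or}\qquad\sum_j\begin{bmatrix}k\\ j\end{bmatrix}_{Q^2}Q^{j^2}=\prod_{i=1}^k(1+Q^{2i-1})$$
orbits in the orthogonal or unitary case. This number is $\lambda$.

By the bounds on $n$, the subspace perpendicular to the tuple has more than half the dimension of the module. It therefore contains a nonsingular vector. The reflections (in the unitary case, pseudo-reflections) in this vector fix the tuple and represent all nontrivial cosets of $H$ in the isometry group. So $H$ has the same orbits as the isometry group. $\blacksquare$

**Lemma 6:** If $I\neq I_0$, then $M_6(G_{D(Q,I)})\le\lambda$.

**Proof:** Let $G$ be a group as in Lemma 3(a), with character $\theta$ on $V$. This character is real. Let $\phi(g)$ be the number of fixed vectors of $g$ on $E/Z(E)$.

Coset representatives of $E/Z(E)$ form a basis of ${\rm End}(V)$, which conjugation by $g$ permutes up to sign. Since $E$ is irreducible, Schur's orthogonality relations also apply. These two facts give
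$$\theta(g)^2\le\phi(g),\qquad\frac1{|E|}\sum_{e\in E}\theta(ge)^2=1.\tag{2}$$

For the first two types take $G=G'_{D(Q,I)}$. As $\phi$ is constant on cosets of $E$, (2) gives
$$M_6(G)=\frac1{|G|}\sum_g\theta(g)^6\le\frac1{|G|}\sum_g\phi(g)^2\theta(g)^2=\frac1{|H|}\sum_{h\in H}\phi(h)^2.$$
By Burnside's lemma the right side counts the orbits of $H$ on pairs, so it is at most $\lambda$.

For the third type take $G=G'_{D(Q,I\cup\{0\})}$, so that $G/E={\rm SU}_n(Q)=H$. Setting the coefficient of $x$ equal to zero shows that $G_0=G'_{D(Q,I)}$ is a subgroup of $G$.

The substitution $x\mapsto x^{Q+1}$ makes $\mathcal F_{D(Q,I)/(Q+1)}$ a direct summand of $\mathcal F_{D(Q,I)}$. By Lemma 3(b), $G_0$ then has ${\rm PSU}_n(Q)$ as a composition factor, and so does its image in $H$. Since $H$ is quasisimple, this image is all of $H$. The inequality in (2) now gives
$$M_6(G_0)\le\frac1{|H|}\sum_{h\in H}\phi(h)^3\le\lambda.$$

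In all three cases we have bounded $M_6$ for a subgroup of $G_{D(Q,I)}$, which suffices. $\blacksquare$

**Proof of Proposition 2:** As $D$ is not the BCH set, $A\ge2t+1$. If $G'_D={\rm Sp}_{A-1}$, then Lemma 4 applies. Otherwise $D$ is as in Lemma 3(a) or (b). Put $X=X_{D(Q,I)}$. We first find a component $Z$ of $X$ defined over $\mathbb F_2$.

(1) *Suppose $t\ge4$.* Let $L$ be the direct sum of the extended Hamming code of length $8$ and $t-4$ copies of $\{00,11\}$. This binary code is self-dual, and $Z=K\otimes L$ is stable under squaring all coordinates. Hence $\sum_jx_j^{2^i+1}=0$ on $Z$ for every $i\geq0$, and $i=0$ gives $\sum_jx_j=0$. So $Z$ is a $t$-dimensional subspace of $X$, and therefore a component. No two of its first eight coordinates are proportional.

(2) *Suppose $t=3$.* Then $I\ne I_0$, since $D$ is not in Table 1. Let $\Lambda$ be the collection of subspaces $K\otimes L\subset K^6$, where for the three types of Table 2, respectively, $L$ runs over

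- the Euclidean self-dual codes of length $6$ over $\mathbb F_Q$;
- the Hermitian self-dual codes of length $6$ over $\mathbb F_{Q^2}$ that contain the all-one vector;
- all Hermitian self-dual codes of length $6$ over $\mathbb F_{Q^2}$.

The standard counts of maximal totally isotropic subspaces give $|\Lambda|=\lambda$. For the first two types, these are counts in the four-dimensional space $\mathbf 1^\perp/\langle\mathbf 1\rangle$, where $\mathbf 1$ is the all-one vector.

Let $x\in K\otimes L$ and $0<i\in I$. The vector $(x_j^{Q^i})_j$ lies in $K\otimes L$ in the Euclidean case, and in the span of the conjugate code in the Hermitian case. Thus $\sum_jx_j^{Q^i+1}=0$. For the first two types $L$ contains $\mathbf 1$, so also $\sum_jx_j=0$. The members of $\Lambda$ are therefore components of $X$ of degree $1$. The collection $\Lambda$ is Galois-stable and contains the trivial components.

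By Lemma 1, $X$ is a generically reduced complete intersection. The degrees of its components add up to the product of the elements of $D(Q,I)$, which exceeds $\lambda$. So some component $Z$ lies outside $\Lambda$. By Lemmas 1 and 6, $X$ has at most $\lambda+1$ components. Hence $Z$ is the only one outside $\Lambda$, and it is defined over $\mathbb F_2$.

In case (a) of Lemma 3 we have $X=X_D$, and $Z$ is good. In case (b), apply the finite map $X\to X_D$ given by $(x_j)\mapsto(x_j^{Q+1})$. The image of $Z$ is a component of $X_D$ defined over $\mathbb F_2$.

If this image were trivial, $Z$ would be given by $t$ equations $x_i=\zeta_{ij}x_j$ along a pairing, with $\zeta_{ij}^{Q+1}=1$. In (1) this is impossible because the first eight coordinates are pairwise nonproportional. In (2) it is impossible because every such subspace belongs to $\Lambda$. So the image is good. $\blacksquare$

## 5 Exponents of Both Signs

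Lemma 3 does not cover mixed sets, so we compute the group directly. The argument uses transvections in the manner of Kazhdan and Margulis [5, §4.4].

**Lemma 7:** If $D$ is reduced and mixed, then $G_D={\rm Sp}_{A+B}$.

**Proof:** *Step 1: $V$ is irreducible.* The exponents have greatest common divisor $1$, so $\sum_aS(a)^2=q^t(q-1)$. The terms with $a\notin U$ contribute $O(q^t)$. As in Lemma 1, this gives $M_2(G_D)=1$. Since $V$ is semisimple and self-dual, it is irreducible.

*Step 2: $G_D$ contains a transvection.* Consider the subfamily $y^2+y=x^A+(s/x)^B$, and put $x'=s/x$. Over $K[[s]]$, the equation $y^2+y=x^A+x'^B$ defines an étale double cover of $xx'=s$. At $x=\infty$ and $x'=\infty$, the family is étale-locally the constant family $y^2+y=x^A$ or $y^2+y=x'^B$.

The special fibre therefore consists of two smooth curves meeting transversally at the two points above $x=x'=0$. The two vanishing cycles are nonzero and equal up to sign. By the Picard–Lefschetz formula [6], inertia at $s=0$ acts through a nontrivial group of transvections.

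*Step 3: the transvections act irreducibly.* Let $N$ be the closed subgroup generated by all transvections in $G_D$. It is connected and is normalized by the arithmetic fundamental group of $U$. By Clifford's theorem, that group permutes the $N$-isotypic summands of $V$ transitively, through a finite quotient.

Suppose there were more than one summand. By Jordan's lemma, some element would fix none of them. By Chebotarev's theorem, so would the Frobenius element at some point $a\in U$ over some $\mathbb F_q$. Its trace $-S(a)$ would then be $0$. But $S(a)$ is a sum of $q-1$ signs, so it is odd.

Thus $V$ is $N$-isotypic. The multiplicity divides the rank of $g-1$ for every $g\in N$. Taking $g$ to be a transvection shows that the multiplicity is $1$.

The Lie algebra of $N$ is therefore an irreducible subalgebra of $\mathfrak{sp}(V)$ generated by maps of the form $v\mapsto\langle v,\delta\rangle\delta$. Such a subalgebra equals $\mathfrak{sp}(V)$ by [5, Lemme 4.4.2]. $\blacksquare$

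**Lemma 8:** Let $D$ be a mixed set of $t\ge3$ consecutive odd integers. There is a field $F$, in which $\mathbb F_2$ is algebraically closed, with the following property. It contains nonzero elements $x_1,\dots,x_{2t-1}$, at least $t$ of them distinct, such that $\sum_jx_j^d=0$ for all $d\in D$.

**Proof:** For $D=\{-1,1,3\}$, take the roots of $X^5+X^3+T$ over $\mathbb F_2(T)$. They satisfy the equations because $e_1=e_3=e_4=0$.

The polynomial is separable and irreducible over $K(T)$. At $T=0$ it becomes $X^3(X+1)^2$, so wild inertia there acts on the roots as a transposition. A transitive group of degree $5$ containing a transposition is $S_5$. Thus the Galois groups over $K(T)$ and over $\mathbb F_2(T)$ coincide, and $\mathbb F_2$ is algebraically closed in the splitting field.

Inverting all $x_j$ replaces $D$ by $-D$. It therefore suffices to pass from $D$ to $D\cup\{e\}$, where $e=A+2$. Work over $F((s))$, and adjoin the elements $y=s^{-1}$ and $y'=s^{-1}(1+s^e\eta)$, where $\eta\in F[[s]]$ is unknown. For odd $d\le e$,
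$$y^d+y'^d=s^{e-d}\big(\eta+O(s)\big).$$
Modulo $s$, the new system is
$$\sum_jx_j^d=0\quad(d\in D),\qquad\sum_jx_j^e+\eta=0,$$
which is solved by the old $x_j$ and a suitable $\eta\in F$.

Take as unknowns $\eta$ and $t$ of the $x_j$ having distinct values. The Jacobian determinant is $\det(x_j^{d-1})_{d\in D}$. Up to a monomial, this is a Vandermonde determinant in the $x_j^2$, so it is nonzero. Hensel's lemma lifts the solution to $F[[s]]$. Together with $y$ and $y'$ we obtain $2t+1$ nonzero elements, at least $t+1$ of them distinct. Finally, $\mathbb F_2$ remains algebraically closed in $F((s))$. $\blacksquare$

**Proof of Proposition 3:** If $D$ does not consist of consecutive odd integers, then $A+B\ge2t$, and Lemmas 7 and 4 apply.

Otherwise take the elements of Lemma 8. The ring $\mathbb F_2[x_1^{\pm1},\dots,x_{2t-1}^{\pm1}]\subseteq F$ is the coordinate ring of an absolutely irreducible variety over $\mathbb F_2$. By the Lang–Weil theorem, this variety has an $\mathbb F_q$-point for all large $m$. Such a point consists of $2t-1$ nonzero elements whose $d$-th power sums vanish for $d\in D$. Cancelling equal pairs leaves a word of odd weight at most $2t-1$. $\blacksquare$

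## 6 Concluding Remarks

For fixed exponents and every $t\geq3$, Theorem 1 settles which binary cyclic codes of length $2^m-1$ with $t$ zeros correct $t$ errors for infinitely many $m$. Apart from the BCH codes and Kasami's three families, $\mathcal C_{1,3,13}$ is the only one.

The theorem does not classify exponents that are large compared with the length, and some restriction on their size is necessary. Let $m\geq5$ be odd and put $\sigma=2^{(m+1)/2}$. Multiplication by $\sigma-1$ modulo $2^m-1$ turns the triple $\{1,\sigma+1,(\sigma+1)^2\}$ of [4] into $\{1,\sigma-1,\sigma+1\}$. This triple gives a triple-error-correcting code, is not in Table 1, and has $\Delta=2^{m+1}-1$.

Hence the exponent $5$ in the hypothesis $2^m\ge\Delta^5$ cannot be replaced by any number below $1$. We do not know the best exponent. Nor do we know whether Table 1 and the triple of [4] account, up to equivalence, for all triple-error-correcting codes with three zeros when $m$ is large.
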